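# The skein polynomial of plane curves: a multivariable Pfaffian extension, its values and its monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Tian and Yuan constructed a skein invariant $A(L)\in\mathbb Z[t][[h]]$ of plane curves, whose $t$-linear part $B(L)$ generalizes Arnold's strangeness. We show that the skein relations of $B$ remain consistent when $h$ is replaced by infinitely many independent variables, one for each index of a triple point. The resulting invariant is not determined by $A$, and it is a monomial times the square of a Pfaffian. We determine all values of $B$, for every number of components. We also determine exactly which monomials $t^mh^k$ occur in $A$ for curves with $n$ components.

## 1. Introduction

### Conventions

A *curve* $L$ is a generic oriented immersion of $n\ge1$ circles in the plane, up to isotopy. It is *connected* if its image is connected. The *index* of a face is the winding number of $L$ about it. The index of an edge, crossing or triple point is the mean of the indices of the adjacent sides or corners. Thus edges and triple points have indices in $\mathbb Z+\frac12$.

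A *kink of type $(k,w)$* is a small loop added to an edge inside a face of index $k$, with $w=1$ if it is counterclockwise and $w=-1$ otherwise. In a skein relation the curves agree outside a disc. Inside it the strands run upwards, and $s_i$ is a crossing of the $i$th and $(i+1)$st strands from the left.

### Known results

Arnold's strangeness $\mathrm{St}$ [Ar] changes only at triple points. It was generalized by Shumakovitch [Sh], Tabachnikov [Ta], Arakawa–Ozawa [AO] and Ito [I1], and recently categorified by Ito [I2].

Cheng, Tian and Yuan [CTY, Theorem 1.1] constructed an invariant $A(L)\in\mathbb Z[t][[h]]$ satisfying the following relations.

- **(A0)** $A=t^n$ on $n$ disjoint unnested embedded circles.
- **(A1)** A kink of type $(k,w)$ multiplies $A$ by $(1+h)^{-wk}$.
- **(A2)** $A$ is unchanged by inverse self-tangency moves, and $A(s_1^2)=A(1)+thA(s_1)$.
- **(A3)** $A(s_1s_2s_1)-A(s_2s_1s_2)=h\,(A(s_1)-A(s_2))$.

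Relation (A3) appeared earlier for the one-variable doodle invariant of Cisneros, Flores, Juyumaya and Roque-Márquez [CFJR].

The construction of [CTY, Section 2] is as follows. Let $[\,\cdot\,]$ be the framed HOMFLY-PT polynomial, with $[X_+]-[X_-]=z[X_0]$, curl factor $a$, and value $(a-a^{-1})/z$ on the unknot. Define $[L]$ by replacing each crossing of $L$ with $qX_+-yX_0$, where
$$q^2=1+h,\quad y+y'=-th,\quad yy'=h,\quad qz=y-y',\quad a=1+yt,\quad a^{-1}=1+y't. \tag{1}$$
Then $A(L)=q^{s(L)}[L]$ for an explicit integer $s(L)$.

They prove that $A|_{h=0}=t^n$, that $A$ is multiplicative under split union and invariant under reversal of orientation, and that $tA(L_1\#L_2)=A(L_1)A(L_2)$.

Let $B(L)$ be the coefficient of $t$ in $A(L)$. By [CTY, Theorem 1.3], $B$ is invariant under both self-tangency moves, and $B=1-\mathrm{St}\cdot h+\cdots$ when $n=1$. Moreover $h^{n-1}$ divides $B$, and this is sharp for odd $n$. I know of no stronger results on $A$ or $B$.

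### New results

Take independent variables $h_j$ for $j\in\mathbb Z+\frac12$. Put
$$u_j=1+h_j,\qquad \Lambda=\mathbb Z[u_j^{\pm1}],\qquad I=(h_j)_j\subset\Lambda .$$
A *monomial* of $\Lambda$ is a product of integer powers of the $u_j$. Define monomials $U_k$, $k\in\mathbb Z$, by $U_0=1$ and $U_{k+1}=u_{k+1/2}U_k$.

**Theorem 1.**

(a) There is a unique invariant $\mathbf B(L)\in\Lambda$ with the following properties.

- **(B0)** It is $1$ on an embedded circle and $0$ on disconnected curves.
- **(B1)** A kink of type $(k,w)$ multiplies it by $U_k^{-w}$.
- **(B2)** It is unchanged by both self-tangency moves.
- **(B3)** At a triple point of index $j$,
$$\mathbf B(s_1s_2s_1)-\mathbf B(s_2s_1s_2)=h_j\,(\mathbf B(s_1)-\mathbf B(s_2)).$$

Setting every $h_j=h$ gives $B(L)$.

(b) We have $\mathbf B(L)=\mathfrak m\,P^2$ for a monomial $\mathfrak m$ and an integer polynomial $P$ in the $h_j$. Here $P=0$ for even $n$, $P\in I^{(n-1)/2}$ for odd $n$, and we may take $P(0)=1$ for $n=1$.

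(c) The Taylor coefficients of $\mathbf B$ of degree $k$ have order at most $k$ with respect to triple points. For $n=1$ we have $\mathbf B\equiv1-\sum_j\mathrm{St}_j\,h_j \pmod{I^2}$, where $\sum_j\mathrm{St}_j=\mathrm{St}$ and $\mathrm{St}_j$ changes only at triple points of index $j$.

(d) There are infinitely many one-component curves with pairwise different $\mathbf B$ that have the same $A$, the same rotation number and the same $\mathrm{St}_j$ for all $j$.

The next theorem shows that (b) is the only restriction on $B$.

**Theorem 2.**

(a) The values of $\mathbf B$ on one-component curves are exactly the elements $\mathfrak mP^2$ with $P(0)=1$. Its values on three-component curves are exactly the elements $\mathfrak mP^2$ with $P(0)=0$.

(b) The set of values of $B$ on $n$-component curves is as follows, where $k$ ranges over $\mathbb Z$ and $P$ over $\mathbb Z[h]$:
$$\begin{cases}\{(1+h)^kP^2: P(0)=1\}&n=1,\\ \{(1+h)^kh^{n-1}P^2\}&n\ge3\text{ odd},\\ \{0\}&n\text{ even}.\end{cases}$$

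Finally, we extend the sharp divisibility theorem of [CTY] from the coefficient of $t$ to every coefficient of $A$. For $m\ge1$ with $m\equiv n\pmod 2$, put
$$\nu(n,m)=\begin{cases}(m-n)/2&m\ge n,\\ n-1&m=1,\\ \min\{\,n-m,\ \lceil\tfrac23(n-m+2)\rceil\,\}&2\le m\le n.\end{cases}$$

**Theorem 3.** The monomial $t^mh^k$ occurs in $A(L)$ for some $n$-component curve $L$ if and only if $m\ge1$, $m\equiv n\pmod2$ and $k\ge\nu(n,m)$.

The bound for $m=1$ is [CTY, Theorem 1.3(5)]. The parity condition and the inequality $m\le n+2k$ are noted in [CTY, Remark 4.2]. The range $2\le m<n$ is new. There the natural guess $\nu=n-m$ is correct for $n-m\le6$ and false for every $n-m\ge8$.

The multivariable extension concerns $B$, not all of $A$. I do not determine the values of the multivariable invariant for odd $n\ge5$.

We use the following standard fact repeatedly.

**Lemma 1.** Every curve can be changed into disjoint unnested embedded circles by adding or removing kinks, self-tangency moves, and the move $s_1s_2s_1\leftrightarrow s_2s_1s_2$. A triple point move with a cyclically oriented triangle is a composite, within its disc, of two self-tangency moves and one move $s_1s_2s_1\leftrightarrow s_2s_1s_2$ of the same index.

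*Proof.* The first statement follows from the second by taking a generic homotopy. For the second (compare [Po]), regard one strand as moving past the crossing of the other two. A cyclic triangle occupies a corner of that crossing bounded by one incoming and one outgoing edge. Push a finger of the moving strand through a neighbouring corner. The triangle created there is not cyclic. Perform the triple point move on it and remove the resulting bigon.

Inside the disc, the index is a constant plus a contribution $\pm\frac12$ from each strand, according to the side of the strand. So all triple points of these three strands have the same index. ∎

## 2. A skew form on the faces

Put $\tilde\Lambda=\mathbb Z[q_j^{\pm1}]$ with $q_j^2=u_j$. We extend scalars to $\tilde\Lambda$ when needed, and regard $L$ as lying on the sphere. Let $L$ have $c$ crossings and $r$ Seifert circles. By Euler's formula, $L$ has $c+2$ faces if it is connected, and more otherwise.

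The $r+1$ components of the complement of the Seifert circles are called *regions*. All edges of a Seifert circle $C$ have the same index $j(C)$. Let $w(C)=\pm1$ be its orientation in the plane, and let $k(C)=j(C)-w(C)/2$ be the index just outside it.

Turn a crossing $v$ of index $i$ so that both strands point upwards. Let $N_v,S_v,W_v,E_v$ be the faces above, below, to the left and to the right of it. Their indices are $i,i,i+1,i-1$. Write $q_v^\pm=q_{i\pm1/2}$.

Let $\mathcal F$ be the lattice of integer functions on the faces. We treat each face as a coordinate function on $\mathcal F$. Define
$$D_v=N_v-S_v,\qquad M_v=N_v+S_v-q_v^+W_v-q_v^-E_v,\qquad \omega_L=\sum_v(S_v-q_v^+W_v)\wedge D_v ,$$
where $(\xi\wedge\eta)(f,g)=\xi(f)\eta(g)-\xi(g)\eta(f)$. When all $q_j$ are equal, the $M_v$ are, up to a scalar, the rows of the averaged Kauffman matrix of [CTY, Section 4].

**Lemma 2.** $\omega_L(f,g)=\sum_vM_v(f)D_v(g)$.

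*Proof.* The right side minus the left side equals
$$\sum_vD_v(fg)-\sum_v\big(q_v^-f(E_v)D_v(g)+q_v^+g(W_v)D_v(f)\big).$$
Walk along a Seifert circle $C$. At a crossing $v$ on its right, the left face is $W_v$, the right face changes from $S_v$ to $N_v$, and $q_{j(C)}=q_v^+$. At a crossing on its left, the right face is $E_v$, the left face changes from $S_v$ to $N_v$, and $q_{j(C)}=q_v^-$. Each crossing occurs once in each role.

Hence the first sum is the total increment of $(fg)(\text{right face})$ around all the circles. The second is the total increment of $q_{j(C)}\,g(\text{left face})\,f(\text{right face})$. Both vanish. ∎

Let $\mathcal K=\bigcap_v\ker D_v$, the lattice of functions that are constant on each region. By Lemma 2 the skew form $\omega_L$ descends to the lattice $H(L)=\mathcal F/\mathcal K$. For connected $L$ put
$$\Delta(L)=\det\big(\omega_L\text{ on }H(L)\big)=\operatorname{Pf}(\omega_L)^2,$$
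computed in any integral basis. The Pfaffian is $1$ in rank zero and $0$ in odd rank. For disconnected $L$ put $\Delta(L)=0$. We **define**
$$\mathbf B(L)=\Delta(L)\prod_CU_{k(C)}^{-w(C)}. \tag{2}$$
In particular, $\mathbf B(L)\ge0$ whenever all $q_j$ are positive reals. For related square phenomena in knot theory, see [HK] and [MV].

For an edge $e$ of index $j(e)$, let $M_e$ be the matrix with rows $M_v$, with the columns of the two faces adjacent to $e$ deleted.

**Lemma 3.** If $L$ is connected, then $q_{j(e)}\det M_e=\pm\Delta(L)\prod_Cq_{j(C)}$.

*Proof.* Let $\Gamma$ be the graph whose vertices are the faces, with an edge from $S_v$ to $N_v$ for each crossing $v$. Its components correspond to the regions. Since the faces are discs, each component is homotopy equivalent to its region.

Let $\mathcal F_e\subset\mathcal F$ consist of the functions vanishing on both sides of $e$, and put $\mathcal K_e=\mathcal K\cap\mathcal F_e$. There are exact sequences of lattices
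$$0\to\mathcal K_e\to\mathcal F_e\to H(L)\to0,\qquad 0\to H_1(\Gamma)\to\mathbb Z^c\to H(L)^*\to0,$$
where the last map sends $v$ to $D_v$. By Lemma 2, $M_e$ maps the first sequence to the second and induces $\omega_L$ on the quotients. So $\det M_e=\pm\Delta(L)\det M'$, where $M':\mathcal K_e\to H_1(\Gamma)$ is the restriction.

The regions are the vertices of a tree whose edges are the Seifert circles. Let $C_0$ be the circle containing $e$. For $C\ne C_0$, let $R^-(C)$ and $R^+(C)$ be the adjacent regions nearer to and farther from $C_0$. The indicator functions of the $R^+(C)$ form a basis of $\mathcal K_e$.

Let $z_C$ be the sum of the crossings that lie in $R^-(C)$ and touch $C$. This cycle of $\Gamma$ represents the boundary circle $C$ of $R^-(C)$. For each region we have taken all boundary circles but one, so the $z_C$ form a basis of $H_1(\Gamma)$.

The map $M'$ sends the indicator of $R^+(C)$ to $-q_{j(C)}z_C$ plus cycles lying in $R^+(C)$ or beyond it. These are combinations of the $z_{C'}$ with $C'$ farther from $C_0$ than $C$. Thus $M'$ is triangular, with determinant $\pm\prod_{C\ne C_0}q_{j(C)}$. ∎

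Put
$$\lambda_j=q_j^{-1}U_{j-1/2}^{-1}=q_jU_{j+1/2}^{-1},\qquad \rho_j=\sum_{j(C)=j}w(C).$$
Then $U_{k(C)}^{-w(C)}=q_{j(C)}\lambda_{j(C)}^{w(C)}$. For connected $L$, Lemma 3 therefore gives
$$\mathbf B(L)=\pm\,q_{j(e)}\det M_e\prod_j\lambda_j^{\rho_j}. \tag{3}$$
Note that $2\pi\rho_j$ is the total turning of the Seifert circles of index $j$.

## 3. Proof of Theorem 1

### The relations

**(B0) and (B1).** Relation (B0) is immediate. A kink adds a crossing with $D_v=0$, and a face that is a whole region. So $H(L)$ and $\omega_L$ do not change. The new Seifert circle contributes $U_k^{-w}$ to (2).

**(B2).** Let $L'$ arise from $L$ by creating a bigon. We may assume that $L'$ is connected, since otherwise both values vanish. Let $F,F'$ be the faces of $L'$ opposite the bigon at its two vertices; they are joined in $L$. Choose an edge $e$ that meets the boundary of the disc of the move.

The column of the bigon in $M_e$ meets only the two new rows, and it has the same entry $\kappa$ in both. These rows differ by $\pm\kappa'(F-F')$. For a direct tangency, $\kappa=\kappa'=1$. For an inverse tangency whose crossings have index $k$, we have $\kappa\kappa'=\pm q_{k+1/2}q_{k-1/2}$.

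If $F=F'$, then $\det M_e(L')=0$, and $L$ is disconnected by the count of faces. Otherwise $L$ is connected, and eliminating the two new rows gives
$$\det M_e(L')=\pm\kappa\kappa'\det M_e(L).$$

A direct move does not change the Seifert circles. For an inverse move there are two cases.

- If $F$ has index $k+1$, two straight arcs of index $k+\frac12$ are replaced by two arcs that each turn by $+\pi$. A clockwise circle of index $k-\frac12$ is created.
- If $F$ has index $k-1$, two straight arcs of index $k-\frac12$ are replaced by two arcs that each turn by $-\pi$. A counterclockwise circle of index $k+\frac12$ is created.

In both cases the product in (3) is multiplied by
$$\lambda_{k+1/2}/\lambda_{k-1/2}=(q_{k+1/2}q_{k-1/2})^{-1}.$$
Hence $\mathbf B(L')=\pm\mathbf B(L)$ for either move. Both sides are nonnegative for positive $q_j$, so they are equal.

**(B3).** Call the four curves $L_{121},L_{212},L_1,L_2$. They have the same Seifert circles, so it suffices to prove the relation for $\Delta$. We may assume that $L_{121}$, and hence $L_{212}$, is connected, since otherwise all four curves are disconnected.

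Let $\mathcal F_0$ be the lattice of functions on the faces of the tangle outside the disc. Let $a,b$ be the coordinates of the two faces between the strands at the bottom of the disc, from left to right, and let $a',b'$ be those at the top. Some of these may coincide. Let $l$ be $q_{j+1}$ times the coordinate of the face on the left of the disc. Put
$$q=q_j,\qquad\alpha=a'-a,\qquad\beta=b'-b,\qquad V=\mathcal F_0/\mathcal K,$$
$$\theta=\omega_{\rm out}+(a-l)\wedge\alpha+(b-qa)\wedge\beta,$$
where $\omega_{\rm out}$ is the contribution of the crossings outside the disc.

Let $m$ be the coordinate of the triangle. The inner crossings contribute
$$\begin{aligned}
L_{121}:&\quad(a-l)\wedge(m-a)+(b-qm)\wedge\beta+(m-l)\wedge(a'-m),\\
L_{212}:&\quad(b-qa)\wedge(m-b)+(a-l)\wedge\alpha+(m-qa')\wedge(b'-m).
\end{aligned}$$
Expanding gives
$$\omega_{121}=\theta+(m-a)\wedge(\alpha-q\beta),\qquad \omega_{212}=\theta+(m-b-q\alpha)\wedge(\beta-q\alpha).$$
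Setting $m=a$ in the first formula shows that $\theta$ descends to $V$. Each of $H(L_{121})$ and $H(L_{212})$ is $V\oplus\mathbb Z$, with last coordinate $m-a$ and $m-b$ respectively. The forms of $L_1$ and $L_2$ are the restrictions of $\theta$ to $\ker\beta\subset V$ and $\ker\alpha\subset V$.

Fix a generator of the top exterior power of $V^*$. For a linear form $\xi$, let $\pi(\xi)$ be the coefficient of this generator in $\xi\wedge\exp\theta$. A Pfaffian is the top coefficient of the exponential of the form. Therefore
$$\Delta(L_{121})=(\pi(\alpha)-q\pi(\beta))^2,\qquad \Delta(L_{212})=(\pi(\beta)-q\pi(\alpha))^2.$$

If $\beta\ne0$, then $\beta$ is primitive and $L_1$ is connected by the count of faces, so $\Delta(L_1)=\pi(\beta)^2$. If $\beta=0$, then $L_1$ is disconnected and the same formula holds. Likewise $\Delta(L_2)=\pi(\alpha)^2$. Relation (B3) is now the identity
$$(x-qy)^2-(y-qx)^2=(q^2-1)(y^2-x^2).$$

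### Part (b)

Negating a function on all faces of index greater than $j$ is an automorphism of $H(L)$. Its effect on $\omega_L$ is to replace $q_j$ by $-q_j$. So the Pfaffian is even or odd in each $q_j$. It is therefore a product of some of the $q_j$ and an integer polynomial $P$ in the $h_j$. By (2), $\mathbf B=\mathfrak mP^2$. In particular $\mathbf B\in\Lambda$.

Let $L$ be connected; otherwise $P=0$. Each smoothing changes the number of components by one, so $\operatorname{rank}H(L)=c-r+1\equiv n-1\pmod 2$. Hence $P=0$ for even $n$.

For the order of vanishing we use an observation from [CTY]. When all $q_j=1$, every $M_v$ annihilates the constant function and the winding number functions of the $n$ components. These $n+1$ functions are independent, so $M_e$ has nullity at least $n-1$ at that point. By (3), $P^2$ vanishes there to order at least $n-1$. Thus $P\in I^{(n-1)/2}$ for odd $n$.

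Modulo $I$, the invariant $\mathbf B$ is unchanged by all the moves of Lemma 1. So $P(0)^2=1$ when $n=1$.

### Uniqueness and part (c)

Let $\delta$ be the difference of two solutions of (B0)–(B3). Suppose that $\delta$ takes values in $I^k$. Then modulo $I^{k+1}$ it is unchanged by the moves of Lemma 1, so it vanishes modulo $I^{k+1}$ by (B0). Since $\bigcap_kI^k=0$, induction gives $\delta=0$. The same argument in $\mathbb Z[[h]]$, using the $t$-linear parts of (A0)–(A3), shows that $\mathbf B$ specializes to $B$. This completes (a).

By Lemma 1 and (B3), the jump of $\mathbf B$ at any triple point of index $j$ is $h_j$ times a difference of values on curves modified only near that point. So the alternating sum over the resolutions of $k+1$ triple points lies in $I^{k+1}$. Among the linear coefficients, only that of $h_j$ can jump at such a point. The identity $\sum_j\mathrm{St}_j=\mathrm{St}$ follows by specializing to $B$. This proves (c).

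### Part (d)

**Lemma 4.** By adding kinks one can multiply $\mathbf B(L)$ by any monomial, create edges of any given indices, and prescribe the rotation number.

*Proof.* A kink on the left of an edge of index $k-\frac12$ multiplies $\mathbf B$ by $U_k^{-1}$ and creates an edge of index $k+\frac12$. A kink on the right of an edge of index $k+\frac12$ multiplies $\mathbf B$ by $U_k$ and creates an edge of index $k-\frac12$. Doing one after the other enlarges the range of indices without changing $\mathbf B$.

So every factor $U_k^{\pm1}$ is available, and these generate all monomials. Kinks with $k=0$ change the rotation number by $\pm1$ and preserve $\mathbf B$. ∎

Let $Q_i$ be the counterclockwise closure of $(s_1s_2)^i$. Relations (B2) and (B3) give
$$\Delta(Q_i)=\Delta(Q_{i-3})+h_{3/2}\big(\Delta(Q_{i-1})-\Delta(Q_{i-2})\big),$$
with $\Delta(Q_{\pm1})=1$ and $\Delta(Q_0)=0$. As in [CTY, Example 4.3], we get
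$$\Delta(Q_3)=h_{3/2}^2,\qquad \Delta(Q_4)=u_{3/2}(1-h_{3/2})^2.$$
The Borromean curve $Q_3$ has three components and $B(Q_3)=h^2(1+h)^{-3}$. The curve $Q_4$ has one component.

Moving the point at infinity to another face shifts all indices by a constant. This shifts the variables in $\Delta$ and does not change $[L]$. Using this operation and Lemma 4, we obtain from $Q_4$, for each $j$, a curve $K_j$ with rotation number $1$ and
$$\mathbf B(K_j)=(1-h_j^2)^2.$$
All the invariants $\mathrm{St}_i(K_j)$ vanish. Each $A(K_j)$ is $A(Q_4)$ times a power of $q=\sqrt{1+h}$. The equality $B(K_j)=(1-h^2)^2$ forces this power to be independent of $j$. This proves (d). ∎

## 4. Proof of Theorem 2

The conditions are necessary by Theorem 1(b). We now construct the curves.

For a curve, or a tangle $T$ with indexed faces, let $\mathcal M(T)$ be the $\tilde\Lambda$-module generated by the faces, with the relations $M_v=0$. For a curve $L$, take the quotient of $\mathcal M(L)$ by the two faces adjacent to an edge. The zeroth Fitting ideal of this quotient is generated by $\mathbf B(L)$. For connected $L$ this follows from (3). For disconnected $L$ there are more generators than relations, so the ideal is zero.

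Consider tangles in a disc with six endpoints, alternately incoming and outgoing. Let $f_0,\dots,f_5$ denote the boundary arcs in cyclic order, and also their classes in $\mathcal M(T)$. Their indices alternate between $j-\frac12$ and $j+\frac12$. Call $j$ the *level*.

Say that $T$ has *slope* $x\in\Lambda$ if $\mathcal M(T)$ is presented by the generators $f_0,\dots,f_5$ and the two relations
$$\sum_{i\text{ even}}c_if_i=0,\qquad\sum_{i\text{ odd}}c_if_i=0,\qquad (c_0,c_1,c_2)=(c_3,c_4,c_5)=(-1-x,\,1,\,x). \tag{4}$$
Let $T_0$ be the crossingless tangle with caps cutting off $f_2$ and $f_5$, and a third arc between them. Its relations are $f_0=f_4$ and $f_1=f_3$, so it has slope $0$.

To *cross at position $i$* is to add, in an outer collar, a crossing of the two strands bounding the $i$th boundary arc. This adds one generator, and one relation in which that generator has a unit coefficient. So it changes the boundary generators but not the module.

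**Changing the level.** Cross at the three odd positions. The new faces satisfy
$$f_{i-1}+f_{i+1}=q_jf_i+q_{j'}f_i'\qquad(i\text{ odd}),$$
where $j'=j\pm1$ is the new level. Multiply by $c_i$ and add. Since any three consecutive $c_i$ sum to zero,
$$-\sum_{i\text{ even}}c_if_i=q_j\sum_{i\text{ odd}}c_if_i+q_{j'}\sum_{i\text{ odd}}c_if'_i.$$
So the slope is unchanged. Crossing at the three even positions instead moves the level in the opposite direction, again preserving the slope. If the endpoints are paired as in $T_0$, each of these operations preserves one pair and exchanges the other two. Thus the pairing is preserved.

**Twisting.** Cross successively at positions $1,2,1,2,1,2$. This preserves the level $j$ and the pairing. Write $q=q_j$. The first three crossings create faces $g,f_2',f_1'$ with
$$f_0+f_2=qf_1+q'g,\qquad f_2+f_2'=qf_3+q'g,\qquad f_0+f_2'=qf_1'+q'g,$$
where $q'=q_{j\pm1}$. Subtracting, we get
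$$f_2'-f_0=q(f_3-f_1),\qquad f_0-f_2=q(f_1'-f_3).$$
The last three crossings are the mirror image of the first three, so they give
$$f_1''-f_3=q(f_0-f_2'),\qquad f_3-f_1'=q(f_2''-f_0).$$
Therefore
$$f_1''-f_3=u_j(f_1-f_3),\qquad f_2-f_0=u_j(f_2''-f_0).$$
The relations (4) can be written as
$$x(f_2-f_0)+(f_4-f_0)=0,\qquad (f_1-f_3)+x(f_5-f_3)=0.$$
Substitution shows that the new slope is $u_jx$.

In the same way, crossing at $2,1,2,1,2,1$ gives slope $u_j^{-1}x$. The relabelling $i\mapsto2-i$ exchanges $x$ and $-1-x$ in (4). So twisting at positions $1$ and $0$ multiplies $1+x$ by $u_j^{\pm1}$.

**Reaching every slope in $I$.** For every $j$ we can now apply the maps $x\mapsto u_jx$ and $x\mapsto u_jx+h_j$, and their inverses. The group they generate contains translation by $h_j$. By conjugation it contains translation by $\mathfrak mh_j$ for every monomial $\mathfrak m$, and hence translation by every element of $I$. So every $x\in I$ is the slope of a tangle of level $\frac12$ whose endpoints are paired as in $T_0$.

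**Closing up.** Close this tangle on the sphere by three disjoint arcs, and put the point at infinity in a face of index $0$.

- With outer caps cutting off $f_2$ and $f_5$, the curve has three components. The closure imposes $f_4=f_0$ and $f_3=f_1$. Killing $f_0,f_1$ leaves the module $(\tilde\Lambda/(x))^{2}$.
- With outer caps cutting off $f_0$ and $f_3$, the curve has one component. The closure imposes $f_5=f_1$ and $f_4=f_2$. Killing $f_1,f_2$ leaves $(\tilde\Lambda/(1+x))^{2}$.

So $\mathbf B$ is a unit of $\tilde\Lambda$ times $x^2$ in the first case, and a unit times $(1+x)^2$ in the second. Since $\mathbf B$ lies in $\Lambda$ and is nonnegative for positive $q_j$, the unit can be taken to be a monomial of $\Lambda$. Lemma 4 lets us change it to any monomial. This proves (a).

Specialization gives (b) for $n=1,3$. Connected sum with $Q_3$ adds two components and multiplies $B$ by $h^2(1+h)^{-3}$. This gives (b) for all odd $n$. ∎

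## 5. Proof of Theorem 3

### 5.1 The elementary restrictions

Let $\mathcal E_n$ be the $\mathbb Z[[h]]$-module of series whose monomials $t^mh^k$ satisfy $1\le m\le n+2k$ and $m\equiv n\pmod2$. Then $h\mathcal E_{n\pm2}\subset\mathcal E_n$ and $th\,\mathcal E_{n\pm1}\subset\mathcal E_n$.

Suppose that $A(L)\in\mathcal E_{n(L)}+(h^k)$ for every curve $L$. The correction term in (A2) has $n\pm1$ components, and those in (A3) have $n$ or $n\pm2$. So the class of $A(L)$ modulo $\mathcal E_n+(h^{k+1})$ is unchanged by the moves of Lemma 1. By (A0) this class is zero. Induction on $k$ gives $A(L)\in\mathcal E_n$.

Together with $h^{n-1}\mid B$, this proves necessity except when $2\le m<n$.

### 5.2 An estimate from the Kontsevich integral

Introduce variables $N,\hbar$ and set
$$a=e^{N\hbar/2},\qquad z=2\sinh\tfrac\hbar2,\qquad q=\Big(1+\frac{z^2}{a+2+a^{-1}}\Big)^{-1/2},$$
$$h=q^2-1,\qquad t=\frac{a-a^{-1}}{qz},\qquad y=\frac{qza}{a+1},\qquad y'=-\frac{qz}{a+1}.$$
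Direct substitution verifies (1). Both $t$ and $h$ are even in $\hbar$, with $t=N+O(\hbar^2)$ and $h=-\hbar^2/4+O(\hbar^4)$. This identifies $\mathbb Q[t][[h]]$ with $\mathcal R=\mathbb Q[N][[\hbar^2]]$. Put
$$\tau=N^{-1}\tanh\tfrac\hbar2\,\tanh\tfrac{N\hbar}4\in h\mathcal R,\qquad \gamma=q\cosh\tfrac\hbar2\,(1-\tau)\in1+h\mathcal R.$$
For a curve with $c$ crossings put $\hat A(L)=\gamma^{-c}[L]$, and put $\hat A(\emptyset)=1$. Then $A(L)$ and $\hat A(L)$ differ by a unit of $\mathcal R$. For a set $J$ of components of $L$, let $L_J$ be their union.

**Lemma 5.** The element
$$\Theta_J=\sum_{J'\subset J}(-N)^{|J\setminus J'|}\hat A(L_{J'})$$
is divisible by $h^{\lceil2|J|/3\rceil}$.

The proof adapts a counting idea familiar from algebraically split links and finite type invariants of homology spheres; see [Oh].

*Proof.* The coefficients in $\hbar$ are polynomials in $N$, so we may take $N$ to be a positive integer. We use the following standard description of $[\,\cdot\,]$; see [LM1], [LM2] and [Oh, Chapter 6].

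Cut a blackboard-framed link diagram into elementary parenthesized tangles, with both strands pointing upwards at each crossing. Assign Jacobi diagrams to the pieces.

- A crossing receives the exponential of $\pm\frac12$ times a chord.
- A change of parentheses receives a cabling of $\Phi^{\pm1}$. The associator $\Phi$ is the exponential of a Lie series in two chords, with no terms of degree less than $2$.
- A cup or cap receives the inverse square root of the element obtained by joining the three strands of $\Phi$ into a zigzag.

Evaluate with the $\mathfrak{gl}_N$ weight system in $\mathbb C^N$, giving degree $d$ the factor $\hbar^d$. A chord then acts as the flip $\sigma$ of $\mathbb C^N\otimes\mathbb C^N$. The result is $[\,\cdot\,]$ at the above values of $a$ and $z$.

By linearity, a crossing of a plane curve receives the operator
$$q\,\sigma e^{\hbar\sigma/2}-y=q\cosh\tfrac\hbar2\;\sigma(1-N\tau\sigma)=\gamma\,\sigma\Big(1-\frac{N\tau}{1-\tau}\,\sigma_0\Big),$$
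where $\sigma_0=\sigma-\frac1N\in\mathfrak{sl}_N\otimes\mathfrak{sl}_N$. The leading $\sigma$ only records that the strands cross.

Expanding all the series expresses $\hat A(L_J)$ as a sum of terms. In each term, tensors are attached by their legs to the components of $L_J$, and traces are taken around the components. The tensors are of two kinds.

1. The tensor $\sigma_0$ has two legs and comes with a coefficient $O(\hbar^2)$.
2. The other tensors come from Lie monomials of degree $d\ge2$ in the associator, with coefficient $O(\hbar^d)$. By the STU relation, such a monomial is a combination of connected Jacobi diagrams of degree $d$. Each has at most $d+1\le3d/2$ legs. Every leg starts at a trivalent vertex, so it takes values in $[\mathfrak{gl}_N,\mathfrak{gl}_N]=\mathfrak{sl}_N$.

Thus a term with $p$ legs in total has $\hbar$-order at least $2p/3$. It vanishes if some component carries exactly one leg, because that leg is traceless.

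The terms with no legs outside $J'$ sum to $N^{|J\setminus J'|}\hat A(L_{J'})$. Indeed, a crossing with an erased strand then contributes no tensor. Erasing strands from a cabled associator gives the cabled associator of the remaining strands, or $1$ if one of its three bundles becomes empty.

By inclusion and exclusion, $\Theta_J$ is the sum of the terms with a leg on every component of $L_J$. Each nonzero such term has at least $2|J|$ legs, so its $\hbar$-order is at least $4|J|/3$. ∎

### 5.3 The lower bound for $2\le m<n$

Work in $\mathcal R[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, with $x^J=\prod_{i\in J}x_i$. Define the cumulants $\kappa_J$ by
$$\sum_{J\ne\emptyset}\kappa_Jx^J=\log\sum_J\hat A(L_J)x^J=N\sum_ix_i+\log\sum_J\Theta_Jx^J.$$
The last expression and Lemma 5 give:

(i) If $|J|\ge2$, then $\kappa_J$ has $h$-order at least $2|J|/3$.

For nonempty $J$, the element $\hat A(L_J)$ is divisible by $t$. So the middle expression gives $\kappa_J\equiv\hat A(L_J)\pmod{t^2}$. Since $h^{|J|-1}\mid B(L_J)$, we get:

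(ii) The element $\kappa_J$ is divisible by $t$, and its coefficient of $t$ has $h$-order at least $|J|-1$.

Now $\hat A(L)$ is the sum of the products $\prod_J\kappa_J$ over all partitions of the components into blocks $J$. Suppose that $t^mh^k$ occurs in $A(L)$, and put $d=n-m>0$. Since $A(L)\in\mathcal R\,\hat A(L)$, there are a partition and monomials $t^{m_J}h^{k_J}$ occurring in the $\kappa_J$ with
$$\sum m_J\le m,\qquad\sum k_J\le k.$$
Put $d_J=|J|-m_J$, and keep only the blocks with $d_J>0$. They satisfy $|J|\ge2$ and $\sum d_J\ge d$.

If $m_J=1$, then $k_J\ge d_J$ by (ii). If $m_J\ge2$, then $k_J\ge\frac23(d_J+2)$ by (i). So $k\ge d$ if all the kept blocks have $m_J=1$, and $k\ge\frac23(d+2)$ otherwise. Hence $k\ge\nu(n,m)$.

### 5.4 Sharpness

It suffices to realize $k=\nu(n,m)$. Indeed, kinks multiply $A$ by $(1+h)^{-i}$ for any $i\ge0$. If $f(h)$ has order $\nu\le k$, the coefficient of $h^k$ in $(1+h)^{-i}f$ is a nonzero polynomial in $i$, of degree $k-\nu$.

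Also, adding a split circle increases both $n$ and $m$ by one.

**The case $m\ge n$.** By (A0)–(A2), the closure of $s_1^3$ has $A\equiv t+h(t^3-t)\pmod{h^2}$. By Section 5.1 and the connected sum formula, the sum of $i$ copies contains $t^{1+2i}h^i$ with coefficient $1$. Take $i=(m-n)/2$ and add $n-1$ circles.

**The case $m<n$ and $\nu=n-m$.** The connected sum of $(n-m)/2$ copies of $Q_3$ has $n-m+1$ components and contains $t\,h^{n-m}$. Add $m-1$ circles. This covers $m=1$, and all cases with $n-m\le6$.

**The remaining case.** By adding circles, we reduce to $m=2$ and even $n\ge10$. We must realize $t^2h^{\lceil2n/3\rceil}$.

Take $n$ oriented circles carrying $k$ disjoint triples of marked points. Immerse them so that each triple becomes a triple point with three upward branches, and so that the immersion is generic elsewhere. By (A3), the alternating sum of $A$ over the $2^k$ resolutions is
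$$h^k\Psi(t)+O(h^{k+1}).$$
Here $\Psi(t)$ is the signed sum of $t^{\#\text{components}}$ over the curves obtained by replacing each triple point with $s_1$ or $s_2$. If $t^2$ occurs in $\Psi$, then $t^2h^k$ occurs in $A$ of some resolution. Every resolution has $n$ components.

The two replacements reconnect the three branches by the two $3$-cycles. As an element of $\mathfrak{gl}_N^{\otimes3}$, their difference is dual under the trace form to $\pm\operatorname{tr}([X,Y]Z)$. So $\Psi(N)$ is obtained by placing this tensor at each triple and taking traces around the circles.

Let $p\ge2$. The prism graph over a $2p$-gon has $4p$ vertices and $6p$ edges. Take a circle with two marked points for each edge, and a triple for each vertex. Each circle contracts two tensors by the trace form. Hence $\pm\Psi(N)$ is the trace of the $2p$th power of the operator
$$\sum_{i,j}\operatorname{ad}E_{ij}\otimes\operatorname{ad}E_{ji}\quad\text{on }\mathfrak{sl}_N\otimes\mathfrak{sl}_N .$$
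On a summand of highest weight $\lambda$, this operator acts by $\frac12(\lambda,\lambda+2\rho)-2N$, where $\rho$ is the half-sum of the positive roots. For $N\ge4$, the standard decomposition gives the following table.

| Highest weight | Eigenvalue | Total dimension |
|---|---|---|
| $0$ | $-2N$ | $1$ |
| $(1,0,\dots,0,-1)$, twice | $-N$ | $2(N^2-1)$ |
| $(2,0,\dots,0,-2)$ | $2$ | $N^2(N-1)(N+3)/4$ |
| $(1,1,0,\dots,0,-1,-1)$ | $-2$ | $N^2(N+1)(N-3)/4$ |
| $(2,0,\dots,0,-1,-1)$ and its dual | $0$ | $(N^2-1)(N^2-4)/2$ |

Therefore
$$\pm\Psi(t)=(2t)^{2p}+2(t^2-1)t^{2p}+2^{2p-1}t^2(t^2-3).$$
The coefficient of $t^2$ on the right is $-3\cdot2^{2p-1}\ne0$. This gives all three residue classes.

- **$n=6p$.** The prism realizes $t^2h^{4p}$.
- **$n=6p-2$.** Remove one triple and merge its three circles into a single circle carrying their three remaining marked points. The two cyclic orders give polynomials $\Psi',\Psi''$ with $\Psi'-\Psi''=\pm\Psi$. One of them contains $t^2$, so $t^2h^{4p-1}$ is realized.
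- **$n=6p+2$.** Take the connected sum of the $6p$-component example with $Q_3$. By parity that example has no $t$-linear term, so its coefficient of $t^2$ is multiplied by $B(Q_3)=h^2(1+h)^{-3}$. That coefficient has order exactly $4p$ by Section 5.3. So $t^2h^{4p+2}$ is realized.

In each case the exponent of $h$ is $\lceil2n/3\rceil$, and these cases cover all even $n\ge10$. This completes the proof of Theorem 3. ∎
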